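\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{\scshape The sharp threshold for temporal connectivity\\ of random geometric graphs}
\author{Claude}
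\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider soft random geometric graphs with $n$ vertices on the $d$-dimensional torus, in which every edge can be used at a single uniformly distributed time. Brandenberger, Donderwinkel, Kerriou, Lugosi and Mitchell showed that all pairs of vertices become connected by time-respecting paths at a radius of order $n^{-1/(d+1)}$, and conjectured that this threshold is sharp. We prove the conjecture and identify the constant, with no assumption on the decay of the connection kernel. For rapidly decaying kernels, we further show that the set reached from any vertex is essentially a ball, and we determine its radius, and hence the threshold, up to a relative error $O(\log^{-3}n)$. The expansion contains a Brunet--Derrida correction with a dimension-dependent $\log\log n$ term. The proofs start from the correspondence between first contact and first passage percolation.

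\medskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 05C80, 60J80}
\end{abstract}

\section{Introduction}\label{sec:intro}
In a {\em random temporal graph}, every edge carries an independent uniform {\em time stamp}, and one vertex reaches another if they are joined by a path along which the stamps increase. One may think of agents who meet once and pass on an infection, or a piece of news, if they already have it. The graph is {\em temporally connected} if every vertex reaches every other one. For Erd\H{o}s--R\'enyi graphs, the picture is rather complete. By~\cite{CRRZ}, there are sharp thresholds at edge probabilities $\log n/n$, $2\log n/n$ and $3\log n/n$ for, respectively, one given vertex to reach another, a given vertex to reach all others, and temporal connectivity. We refer to~\cite{BKL} for path lengths and to~\cite{BC} for inhomogeneous versions.

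Much less is known if the agents have locations and mostly meet their neighbors. Brandenberger, Donderwinkel, Kerriou, Lugosi and Mitchell~\cite{BDKLM} introduced {\em temporal random geometric graphs} and proved that they are temporally disconnected if the connection radius is below $c\,n^{-1/(d+1)}$, and temporally connected if it is above $C\,n^{-1/(d+1)}$. They conjectured that there is a sharp threshold $\kappa_d\,n^{-1/(d+1)}$ and left its existence and the value of $\kappa_d$ open. They also asked how the three notions of connectivity above are related in this model. To our knowledge, their bounds have not been improved since.

We prove this conjecture and answer the question. The constant $\kappa_d$ is an explicit function of the speed of a branching random walk, familiar from spatial epidemics~\cite{Mol,Big}. Unlike in the Erd\H{o}s--R\'enyi case, the first vertex to reach all others appears at the same threshold as temporal connectivity, while reachability between two given vertices has no sharp threshold. It also turns out that {\em the limit is approached very slowly}. The next term in the threshold has relative size $\log^{-2}n$ and the one after that has relative size $\log\log n/\log^3n$, and we compute both.

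Our starting point is the key observation of Jahnel, L\"uchtrath and Vu~\cite{JLV} on {\em first contact percolation} (FCP): an infection needs to inspect each edge only once, so that stationary contact times can be replaced by independent passage times. A single uniform stamp, repeated periodically, is such a stationary set of contacts. The set reached from a vertex is therefore a ball in {\em first passage percolation} (FPP) with uniform weights. This helps in both directions. For the outer bound, whether a fast path starts at a given vertex no longer depends on the time at which that vertex is reached, so each vertex has to be tested only once. For the inner bound, the principle from~\cite{JLV} that rigid contacts are faster than Poisson contacts provides a Markov process that we can restart. Let us mention that a similar correspondence was used earlier by Martinsson~\cite{Mar} for vertex labels on the hypercube.

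Corrections of order $\log^{-2}N$ to the speed of a front made of $N$ particles were predicted by Brunet and Derrida~\cite{BD}, and proved for one-dimensional models by B\'erard and Gou\'er\'e~\cite{BG} and by Mueller, Mytnik and Quastel~\cite{MMQ}. Brunet, Derrida, Mueller and Munier~\cite{BDMM} argued that, in one dimension, $\log N$ should be replaced by $\log N+3\log\log N$; see~\cite{BBS,Mai} for rigorous results on branching Brownian motion in which this length appears. In our setting, the coefficient $3$ becomes $3(d+1)/2$. We borrow the complex decay rate from~\cite{BD} and the use of moment estimates in a strip from~\cite{BBS}. The coarse graining in the outer bound is in the spirit of the one used for directed polymers, see e.g.~\cite{Lac}.

Section~\ref{sec:result} introduces the model, states the results and ends with some open questions. The proofs are collected in Section~\ref{sec:proofs}.

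\section{Setting and main results}\label{sec:result}
Let $d\ge2$, let $K\colon[0,\infty)\to[0,1]$ be measurable and let $r=r_n>0$. The vertices of $\cG(n,r)$ are $n$ independent uniform points of the torus $\R^d/\Z^d$, with torus distance $\|x-y\|$. Given the points, each pair $\{x,y\}$ is independently an edge with probability $K(\|x-y\|/r)$, and each edge receives an independent uniform stamp in $[0,1]$. We write $x\to y$ if there is a path from $x$ to $y$ with non-decreasing stamps. A vertex $x$ is a {\em temporal source} if $x\to y$ for all $y$, and $\cG(n,r)$ is {\em temporally connected} if all vertices are temporal sources. As usual, a.a.s.\ means with probability tending to one as $n\to\infty$.

We use the conditions
\begin{align}
&\inf_{0\le s\le1}K(s)>0,\tag{K1}\label{K1}\\
&\sup_{s\ge0}\e^{As}K(s)<\infty\quad\text{for every }A>0.\tag{K2}\label{K2}
\end{align}
The kernels in~\cite{BDKLM} are those that satisfy~\eqref{K1} and $K(s)\le Cs^{-d}\e^{-(s+1)\log(s+1)}$ for $s>1$, which implies~\eqref{K2}. Writing $K(\xi):=K(|\xi|)$ for $\xi\in\R^d$, we define
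\[
M(\theta):=\int_{\R^d}\e^{\theta\xi_1}K(\xi)\dd\xi,\qquad
v_*:=\inf_{\theta>0}\frac{M(\theta)}{\theta},\qquad
\kappa_d:=\Big(\frac{\sqrt d}{2v_*}\Big)^{1/(d+1)},
\]
with $\kappa_d=0$ if $v_*=\infty$.

\subsection{The sharp threshold}
Our first result contains the conjecture of~\cite{BDKLM}.

\begin{thm}[Sharp threshold]\label{thm:sharp}
Assume~\eqref{K1} and let $\eta>0$.
\begin{enumerate}[(i)]
\item If $r\ge(\kappa_d+\eta)n^{-1/(d+1)}$, then $\cG(n,r)$ is a.a.s.\ temporally connected.
\item If $r\le(\kappa_d-\eta)n^{-1/(d+1)}$, then $\cG(n,r)$ a.a.s.\ has no temporal source.
\end{enumerate}
\end{thm}

\begin{example} The constant is easy to evaluate.
\begin{enumerate}[(i)]
\item {\em Hard discs}: For $d=2$ and $K=\mathbf 1_{[0,1]}$, we have $M(\theta)=2\pi I_1(\theta)/\theta$, with $I_1$ the modified Bessel function. This gives $v_*\approx2.484$ and $\kappa_2\approx0.658$.
\item {\em Gaussian kernel}: For $K(s)=\e^{-s^2/2}$, we have $v_*=(2\pi)^{d/2}\sqrt\e$.
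\item {\em Heavy tails}: We have $\kappa_d=0$ if and only if $M(\theta)=\infty$ for all $\theta>0$. Thus, under~\eqref{K1}, the threshold has order $n^{-1/(d+1)}$ precisely when $K$ has an exponential moment.
\end{enumerate}
\end{example}

\subsection{Reachable sets and the location of the threshold}
Under~\eqref{K1} and~\eqref{K2}, the infimum defining $v_*$ is attained at a unique $\theta_*>0$. We set
\begin{equation}\label{eq:vn}
L:=\frac{\log n}{d+1}+\frac{3(d+1)}{2}\log\log n\qquad\text{and}\qquad
v_n:=v_*-\frac{\pi^2\theta_*M''(\theta_*)}{2L^2}.
\end{equation}
The following is our main result. It says that, outside a thin shell, reachability is decided by distance alone.

\begin{thm}[Shape theorem]\label{thm:shape}
Assume~\eqref{K1} and~\eqref{K2}, and let $nr^{d+1}$ stay in a compact subset of $(0,\infty)$. Then, there exists $C<\infty$ such that a.a.s., for all vertices $x,y$,
\[
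\|x-y\|\le nr^{d+1}v_n-\frac{C}{\log^3n}\quad\Longrightarrow\quad x\to y\quad\Longrightarrow\quad\|x-y\|\le nr^{d+1}v_n+\frac{C}{\log^3n}.
\]
\end{thm}

The second term of $L$ changes $v_n$ by an amount of order $\log\log n/\log^3n$, so its coefficient is determined by the theorem. Since the torus has diameter $\sqrt d/2$, the critical radius is
\[
r_c:=\Big(\frac{\sqrt d}{2nv_n}\Big)^{1/(d+1)}=\kappa_d\,n^{-1/(d+1)}\Big(1+\frac{\pi^2\theta_*M''(\theta_*)}{2(d+1)v_*L^2}+O(L^{-4})\Big).
\]

\begin{cor}[Three notions of connectivity]\label{cor:three}
Assume~\eqref{K1} and~\eqref{K2}.
\begin{enumerate}[(i)]
\item There exists $C<\infty$ such that $\cG(n,r)$ is a.a.s.\ temporally connected if $r\ge(1+C\log^{-3}n)r_c$, and a.a.s.\ has no temporal source if $r\le(1-C\log^{-3}n)r_c$.
\item If $nr^{d+1}\to s\in(0,\infty)$, then the probability that one given vertex reaches another converges to the volume of a ball of radius $sv_*$ in the torus.
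\end{enumerate}
\end{cor}

\subsection{Further discussion and outlook}
\subsubsection{The role of the dimension}
The form of $L$ has a heuristic explanation, which the proofs make precise. Measure space in units of $r$, so that there are $N=nr^d$ vertices per unit volume. A vertex in the bulk of the infection starts a chain that runs a distance $\ell/\theta_*$ ahead of the bulk with probability of order $\e^{-\ell}$. Such chains affect the speed at order $L^{-3}$ if a path can use one of them every $L^3$ steps. During that many steps, the path can move sideways by $L^{3/2}$ at bounded cost. It can therefore choose among $NL^3(L^{3/2})^{d-1}$ vertices, and $L$ is the logarithm of this number, up to a bounded error.

\subsubsection{Open questions}
We do not identify the coefficient of $\log^{-3}n$ in the threshold, nor the true width of the critical window. In particular, it remains open on which finer scale the first temporal source appears before temporal connectivity. It would also be interesting to determine the order of the threshold for kernels without an exponential moment.

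\section{Proofs}\label{sec:proofs}
We pass to FPP in Section~\ref{sec:fpp} and construct a test function in Section~\ref{sec:test}. Section~\ref{sec:outer} gives the outer bound in Theorem~\ref{thm:shape}. The inner bound is shown in Section~\ref{sec:inner}, using the random walk estimates of Section~\ref{sec:walk}. The threshold results follow in Section~\ref{sec:threshold}.

Throughout, we multiply distances by $1/r$ and times by $N:=nr^d$. The vertices then have density $N$, and the stamps are uniform in $[0,N]$. We write $y-x\in\R^d$ for the shortest vector from $x$ to $y$ and put
\[
\lambda_{xy}:=K(y-x)/N\qquad\text{and}\qquad m:=L^3.
\]
Paths are self-avoiding. The {\em displacement} of a path is the sum of its steps $\xi_i\in\R^d$; its norm is at least the distance between the endpoints. An event holds {\em with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$.

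In Sections~\ref{sec:test}--\ref{sec:inner}, we work under the assumptions of Theorem~\ref{thm:shape} and take $n$ large. Then $N\asymp1/r\asymp n^{1/(d+1)}$ and
\begin{equation}\label{eq:scale}
\e^L\asymp Nm^{(d+1)/2}.
\end{equation}
Constants $c,C>0$ depend only on $d$, $K$ and the compact set in the theorem, and may change from line to line. We have to show that the reachable sets have radius $(v_n+O(1/m))N$.

\subsection{Proof of the reduction to FPP}\label{sec:fpp}
This subsection applies to all $K$ and $r$. Given the points, let $w_e$ be independent and uniform on $[0,1/\lambda_e]$ for all pairs $e$, with $w_e=\infty$ if $\lambda_e=0$. The {\em weight} of a path is the sum of its $w_e$, and $T(x,y)$ is the smallest weight of a path from $x$ to $y$. By the {\em Richardson model}, we mean the infection process in which each pair $e$ meets at the times of an independent Poisson process of rate $\lambda_e$. The next lemma is the argument of~\cite[Proposition~2.1]{JLV} in our setting.

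\begin{lemma}[Time stamps as passage times]\label{lem:fpp}
Condition on the points and fix a vertex $x$. Then, $\{y\colon x\to y\}$ has the same law as $\{y\colon T(x,y)\le N\}$. It stochastically dominates the set infected at time $N$ in the Richardson model started from $x$.
\end{lemma}
\begin{proof}
Give the pair $e$ the contact set $t_e+N\Z$ if it is an edge with stamp $t_e$, and the empty set otherwise. These sets are independent and stationary, and $\{y\colon x\to y\}$ is almost surely the set infected by time $N$ in the resulting FCP. From any fixed time, the waiting time until the next contact on $e$ is at most $s$ with probability $\lambda_es$, for $s\le N$.

Explore the infection in chronological order. When the first endpoint of $e$ is infected, reveal the waiting time on $e$ from that moment. The moment is a function of waiting times revealed earlier, which concern other pairs. Hence the conditional law of the new waiting time is the law just described, and the exploration is Dijkstra's algorithm for independent weights with these laws. They agree with the laws of the $w_e$ on $[0,N]$, and larger weights play no role up to time $N$. This proves the first claim. For Poisson contacts, the same exploration yields exponential weights of rates $\lambda_e$, which dominate the $w_e$ because $1-\e^{-\lambda_es}\le\lambda_es$.
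\end{proof}

The lemma concerns one source at a time. This suffices, since our estimates will hold w.o.p.\ and thus survive a union bound over all pairs of vertices.

We will count paths as follows. Let $\mu:=\sum_{k\ge0}(K(\xi)\dd\xi\dd w)^{\otimes k}$, a measure on finite sequences of steps $\xi_i\in\R^d$ and weights $w_i>0$. Each new vertex contributes intensity at most $N$, and each weight has density at most $K(\xi)/N$. Hence, describing a path by its starting point, steps and weights,
\begin{equation}\label{eq:intensity}
\text{$k$-tuples of vertex-disjoint paths have intensity at most }(N\dd x\otimes\mu)^{\otimes k}.
\end{equation}
In particular, as $\{w_1+\dots+w_k\le N\}$ has volume $N^k/k!$, every measurable $\psi\colon\R^d\to\R$ satisfies
\begin{equation}\label{eq:first}
\P\Big(\exists\text{ path of weight at most $N$ with }\sum_i\psi(\xi_i)\ge s\Big)\le n\exp\Big(N\int\e^{\psi(\xi)}K(\xi)\dd\xi-s\Big).
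\end{equation}

\subsection{A test function}\label{sec:test}
\begin{lemma}[Complex decay rate]\label{lem:root}
For small $\omega>0$, there are real numbers
\[
\theta=\theta_*+O(\omega^2)\qquad\text{and}\qquad v=v_*-\frac{M''(\theta_*)}{2\theta_*}\omega^2+O(\omega^4)
\]
with $M(\theta+\ii\omega)=v(\theta+\ii\omega)$. Moreover, $\eps:=M(\theta)-\theta v\asymp\omega^2$.
\end{lemma}
\begin{proof}
The function $V(\zeta)=M(\zeta)/\zeta$ is analytic near $\theta_*$, with $V'(\theta_*)=0$ and $V''(\theta_*)=M''(\theta_*)/\theta_*>0$. Since $\omega^{-1}\operatorname{Im}V(\theta+\ii\omega)=V'(\theta)+O(\omega^2)$, the imaginary part vanishes at some $\theta=\theta_*+O(\omega^2)$. There, $v:=V(\theta+\ii\omega)=V(\theta)-V''(\theta)\omega^2/2+O(\omega^4)$. Taking real parts in the equation gives $\eps=\int(1-\cos\omega\xi_1)\e^{\theta\xi_1}K(\xi)\dd\xi$.
\end{proof}

Given $\ell\in[L/2,L]$, we apply the lemma with $\omega:=\pi\theta_*/\ell$ and put $a:=\pi/\omega-2b$, where $b$ is a large constant to be fixed in the next lemma. Then,
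\begin{equation}\label{eq:param}
\theta a=\ell+O(1),\qquad \eps\asymp L^{-2},\qquad|v-v_n|\le C(1+L-\ell)/m.
\end{equation}
All estimates below are uniform in $\ell$. Let $\Delta(h):=\dist(h,[0,a])$ and $D:=[-b/2,a+b/2]$, and define
\[
g_0(h):=\sin(\omega(h+b))-\omega\e^{-b}(\e^{-h}+\e^{h-a}),\qquad
g(h):=\begin{cases}g_0(h),&h\in D,\\ \omega\e^{\Delta(h)},&h\notin D,\end{cases}
\]
as well as the operator
\[
\cL g(h):=\int g(h+\xi_1)\e^{\theta\xi_1}K(\xi)\dd\xi-v\big(\theta g(h)+g'(h)\big).
\]
Finally, let $f(h):=(\e^{\theta h}g(h))'$ on $D$, and set $\tilde f(h):=f(h\wedge a)\e^{\theta(h-a)_+/2}$ for $h>0$ and $\tilde f(h):=0$ for $h\le0$.

\begin{lemma}[Supersolution]\label{lem:test}
If $b$ is large enough, the following holds for all large $n$.
\begin{enumerate}[(i)]
\item We have $g>0$ on $\R$ and $\cL g\le0$ on $[-1,a+1]$.
\item We have $f>0$ on $[0,a]$ and $f(0)/f(a)\le C\e^{-\ell}$. For all $h\in[0,a]$ and all unit vectors $u$,
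\begin{equation}\label{eq:super}
\int_{\R^d}\int_0^\infty\tilde f(h+u\cdot\xi-vw)\dd w\,K(\xi)\dd\xi\le f(h).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Until $b$ is fixed at the end of the proof, constants do not depend on it. On $D$, we have $g\ge\omega(b/\pi-2)$ and $|g'|,|g''|\le3\omega$. Moreover, $g(0)=g(a)\le\omega b$.

{\bf Part $(i)$:} By Lemma~\ref{lem:root}, $\cL$ annihilates $\e^{\ii\omega h}$. Also, $\cL\e^{\pm h}=(M(\theta\pm1)-v(\theta\pm1))\e^{\pm h}\ge c\e^{\pm h}$, because the strictly convex function $M(s)-v_*s$ has its minimum $0$ at $\theta_*$. Let $h\in[-1,a+1]$ and $\underline h:=\min(h,a-h)$. It follows that $\cL g_0(h)\le-c\omega\e^{-b-\underline h}$. Outside $D$, we have $|g-g_0|\le6\omega\e^{\Delta}$, and $h+\xi_1\notin D$ requires $|\xi|\ge\underline h+b/2$. By~\eqref{K2},
\[
\cL g(h)-\cL g_0(h)\le C\omega\int_{|\xi|\ge\underline h+b/2}\e^{(1+\theta)|\xi|}K(\xi)\dd\xi\le C\omega\e^{-2b-4\underline h}.
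\]
For large $b$, the two bounds add up to a negative number.

{\bf Part $(ii)$:} On $D$, we have $f=\theta\e^{\theta h}g\,(1+O(1/b))$ and $f'=\theta^2\e^{\theta h}g\,(1+O(1/b))$. Thus $f>0$ and $f'\ge\theta f/2$ there, and $f(0)/f(a)\le C\e^{-\theta a}$. In particular, $\tilde f\le f$ on $D$. Let $\Phi(h):=\int_{-\infty}^h\tilde f$. Then $\Phi(h)\le\e^{\theta h}g(h)$ for $h\le a+b/2$. The same holds for $h>a+b/2$, where $\Phi(h)\le C\omega b\,\e^{\theta h}\le\omega\e^{b/2}\e^{\theta h}$. By the rotation invariance of $K$ and Part~$(i)$, the left-hand side of~\eqref{eq:super} equals
\[
\frac1v\int\Phi(h+\xi_1)K(\xi)\dd\xi\le\frac{\e^{\theta h}}{v}\int g(h+\xi_1)\e^{\theta\xi_1}K(\xi)\dd\xi\le\e^{\theta h}\big(\theta g(h)+g'(h)\big)=f(h).
\]
Once $b$ is fixed, $\e^{-\theta a}\le C\e^{-\ell}$ by~\eqref{eq:param}.
\end{proof}

\subsection{Proof of the outer bound}\label{sec:outer}
We follow the lead of a path over a front moving at speed $v$, and move the front whenever the lead would leave $[0,a]$. Forward moves can only be caused by excursions from $0$ to $a$. By~\eqref{eq:scale}, a box of length $m$ and width $\sqrt m$ contains on average a bounded number of starting points of such excursions.

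\begin{proposition}[Outer bound]\label{prop:outer}
W.o.p., every path of weight at most $N$ has a displacement of norm at most $(v_n+C/m)N$.
\end{proposition}
\begin{proof}
Take $\ell=L$. The expected number of pairs at distance more than $L$ with $w_e\le N$ is at most $nN\int_{|\xi|>L}K(\xi)\dd\xi$. By~\eqref{K2}, and by~\eqref{eq:first} with $\psi=|\cdot|$, w.o.p.\ all paths of weight at most $N$ satisfy
\begin{equation}\label{eq:short}
\max_i|\xi_i|\le L\qquad\text{and}\qquad\sum_i|\xi_i|\le CN.
\end{equation}
We only consider such paths, lifted to $\R^d$ so that they start in a fixed fundamental cube of the torus. By a union bound over a $1/m$-net of directions, it suffices to bound the first coordinate of the displacement in an arbitrary fixed orthonormal basis $e_1,\dots,e_d$.

{\bf Step 1: Skeletons.} Tile $\R^d$ by translates of $[0,m)\times[0,\sqrt m)^{d-1}$. For a box $B$ of the tiling, let $B^+$ be the union of $B$ and its $3^d-1$ neighbors. We divide a path into consecutive {\em stages}: a stage that begins in $B$ ends with the first step that leaves $B^+$, or with the end of the path. Let $J$ be the number of stages and $B_1,\dots,B_J$ the boxes in which they begin. Call a stage {\em lateral} if its displacement has absolute value at least $\sqrt m$ in some coordinate $l\ge2$, and let $J_{\rm lat}$ be the number of lateral stages. Every other stage, except possibly the last, has length at least $m$. By~\eqref{eq:short},
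\begin{equation}\label{eq:J}
J\le J_{\rm lat}+1+CN/m.
\end{equation}

Let $A$ be a constant to be chosen below, and let $\gamma:=(1+A^2/m)^{1/2}\le2$. Among the unit vectors $\gamma^{-1}(e_1\pm Am^{-1/2}e_l)$ with $l\ge2$, let $u_j$ be one that has the largest scalar product with the displacement of stage $j$. If $j(i)$ denotes the stage of step $i$, then
\begin{equation}\label{eq:tilt}
\sum_ie_1\cdot\xi_i+AJ_{\rm lat}\le\gamma\sum_iu_{j(i)}\cdot\xi_i.
\end{equation}
We call $(B_j,u_j)_{j\le J}$ the {\em skeleton} of the path. As steps are shorter than $\sqrt m$, there are at most $Cn(2d\,5^d)^J$ skeletons with $J$ stages.

{\bf Step 2: Excursions.} Put $\chi_i:=u_{j(i)}\cdot\xi_i-vw_i$, let $H_0=U_0=0$, and define
\begin{equation}\label{eq:reflect}
H_i:=\min\{a,(H_{i-1}+\chi_i)_+\},\qquad U_i:=U_{i-1}+(H_{i-1}+\chi_i-a)_+.
\end{equation}
The final value $U$ of $(U_i)$ satisfies $\sum_i\chi_i\le a+U$. We claim that, for each fixed skeleton with $J$ stages and all $s>0$,
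\begin{equation}\label{eq:claim}
\P(\exists\text{ path with this skeleton and }U\ge s)\le\exp(C_1J-\theta s/4),
\end{equation}
where $C_1$ does not depend on $A$.

Let $j\le J$ and $x\in B_j^+$. Any sequence of steps and weights can be run from $x$ and stage $j$ according to the fixed skeleton: use $u_j$ up to and including the first step that leaves $B_j^+$, then use $u_{j+1}$ until a step ends outside $B_{j+1}^+$, and so on, keeping $u_J$ at the end. The vector used in a step is then determined by the preceding steps. Define $(H_i,U_i)$ by~\eqref{eq:reflect}. For an integer $q\ge0$, call the sequence a {\em $(j,q)$-excursion from $x$} if $H_i>0$ for all $i\ge1$ and $U_i$ exceeds $q$ for the first time in the last step. In that step, $H_i=a$. Note that
\[
\tilde f(H_{i-1}+\chi_i)=\mathbf 1\{H_i>0\}f(H_i)\e^{\theta(U_i-U_{i-1})/2}.
\]
We integrate~\eqref{eq:super} step by step, discarding a sequence when $H_i=0$ and stopping it when $U_i>q$. This shows that the $\mu$-integral of the final value of $f(H_i)\e^{\theta U_i/2}$ over all $(j,q)$-excursions from $x$ is at most $f(0)$. Their $\mu$-measure is therefore at most $C\e^{-L-\theta q/2}$. By~\eqref{eq:scale},
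\begin{equation}\label{eq:mass}
\sum_{j\le J}\sum_{q\ge0}\e^{\theta(q+1)/4}\int_{B_j^+}\mu\big((j,q)\text{-excursions from }x\big)\,N\dd x\le CJNm^{(d+1)/2}\e^{-L}\le C_1J.
\end{equation}

Now take a path with the given skeleton and cut it at the vertices where $H_i=0$. If $U$ increases by $\delta'>0$ along a piece, let $q=\lceil\delta'\rceil-1$ and end the piece as soon as the increase exceeds $q$. The result is a $(j,q)$-excursion from a point of $B_j^+$, where $j$ is the stage of its first step. These excursions are vertex-disjoint, and the sum of their values $q+1$ is at least $U$. By~\eqref{eq:intensity} and~\eqref{eq:mass}, the expected sum of $\prod\e^{\theta(q+1)/4}$ over all unordered families of vertex-disjoint excursions is at most $\sum_k(C_1J)^k/k!$. Markov's inequality gives~\eqref{eq:claim}.

{\bf Step 3: Conclusion.} Apply~\eqref{eq:claim} with $s=A(J+L^2)/2$ and sum over $J$ and all skeletons. If $A$ is large enough, the sum is at most $Cn\e^{-L^2}$. Hence, w.o.p., all paths under consideration have $U\le A(J+L^2)/2$. Together with~\eqref{eq:tilt}, this gives
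\[
\sum_ie_1\cdot\xi_i\le\gamma(vN+a+U)-AJ_{\rm lat}\le\gamma(vN+a)+A(J-J_{\rm lat}+L^2).
\]
By~\eqref{eq:J} and~\eqref{eq:param}, the right-hand side is at most $(v_n+C/m)N$.
\end{proof}

\subsection{Random walk in a strip}\label{sec:walk}
Let $X$ be the compound Poisson process on $\R^d$ with $X_0=0$ and jump intensity $\e^{\theta\xi_1}K(\xi)\dd\xi$. Under $\bP_h$, let $H_t:=h+X_{t,1}-vt$, and let $\tau$ be the exit time of $H$ from $(0,a)$. The generator of $H$ is $\cL-\eps$. We abbreviate
\[
\Delta:=\Delta(H_\tau),\qquad\phi(h):=1+\dist(h,\{0,a\}),\qquad\langle t\rangle:=\min(1+t,L^2),
\]
and note that $\int_0^m\langle t\rangle^{-3/2}\dd t\le C$.

\begin{lemma}[Upper bounds]\label{lem:walk}
Let $h\in(0,a)$ and $0\le t\le m$.
\begin{enumerate}[(i)]
\item We have $\bE_h[\e^{\eps\tau+\Delta}]\le C\phi(h)$ and $\e^{\eps t}\bP_h(\tau>t)\le C\phi(h)\langle t\rangle^{-1/2}$.
\item For every $\beta>0$, we have $\e^{\eps t}\bE_h[\e^{-\beta\phi(H_t)};\tau>t]\le C_\beta\,\phi(h)\langle t\rangle^{-3/2}$.
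\item If $t\ge L^2$, $y\in\R^d$ and $h':=h+y_1-vt$, then
\[
\e^{\eps t}\bE_h[\e^{-|X_t-y|};\tau>t]\le C\phi(h)\phi(h')\,m^{-1}t^{-(d-1)/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Part $(i)$:} Let $\tau'\ge\tau$ be the exit time from $[-1,a+1]$. By Lemma~\ref{lem:test}, $\e^{\eps t}g(H_t)$ stopped at $\tau'$ is a positive supermartingale. We have $g\asymp\omega\phi$ on $[-1,a+1]$ and $g(H_\tau)\ge c\omega\e^\Delta$, so Fatou's lemma gives the first bound.

We prove the second bound for $\tau'$ and all $h\in[-1,a+1]$. Let first $t\le L^2$. On $\{\tau'>t\}$, we have $|X_{t,1}|\le CL^2$. As $\theta-\theta_*=O(L^{-2})$, the law of $(X_s)_{s\le t}$ has, on this event, a bounded density with respect to the law with $\theta_*$ in place of $\theta$. Under the latter, $X_{s,1}-v_*s$ is centered, because $M'(\theta_*)=v_*$. Moreover, $|v-v_*|t\le C$. A centered random walk with finite positive variance, started at zero, stays above $-y\le0$ for $k$ steps with probability at most $C(1+y)(1+k)^{-1/2}$, see~\cite{Koz}. Applying this at the nearer end of the strip gives the claim. For $t>L^2$, the Markov property and the supermartingale then yield
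\[
\bP_h(\tau'>t)\le CL^{-1}\bE_h[\phi(H_{t-L^2});\tau'>t-L^2]\le CL^{-1}\e^{-\eps t}\phi(h).
\]

{\bf Part $(ii)$:} It suffices to show, for all $h'\in[-1,a+1]$, that
\begin{equation}\label{eq:local}
\e^{\eps t}\bP_h(\tau>t,\,|H_t-h'|\le1)\le C\phi(h)\phi(h')\langle t\rangle^{-3/2}.
\end{equation}
Split $[0,t]$ into a middle interval of length $(t\wedge L^2)/3$ and two outer intervals of equal length $t'\ge t/3$. The event forces $\tau>t'$. It also forces $a-h'+H_t-H_{t-s}$ to stay in $[-1,a+1]$ for $s\le t'$. Up to taking right limits, this process is a copy of $H$ started from $a-h'$, and it depends only on the increments in the last interval. Finally, given the outer increments, the middle increment must lie in a prescribed interval of length two. By the Berry--Esseen theorem, this has probability at most $C\langle t\rangle^{-1/2}$. Using Part~$(i)$ for the outer intervals and $\eps L^2\le C$, we obtain~\eqref{eq:local}.

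{\bf Part $(iii)$:} Condition on the jump times, on the first coordinates of the jumps, and on the absolute values of their other coordinates. This determines $H$, and the remaining signs are independent and uniform. Outside an event of probability $C\e^{-ct}$, each coordinate $l\ge2$ has at least $ct$ jumps of size at least $1/2$. By the Erd\H{o}s--Littlewood--Offord inequality, the last $d-1$ coordinates of $X_t$ then lie in a given unit cube with conditional probability at most $Ct^{-(d-1)/2}$. We multiply by~\eqref{eq:local} and sum over unit cubes, using $\phi(h'+s)\le\phi(h')(1+|s|)$. The error $C\e^{\eps t-ct}$ is negligible for $t\ge L^2$.
\end{proof}

\begin{lemma}[Late exits at the top]\label{lem:flux}
There exists $c_0\in(0,1/2]$ such that, for all $z\in[a-2,a-1]$ and all intervals $I\subset[L^2,2c_0m]$ of length $|I|\ge m/\sqrt L$,
\[
\bE_z[\e^{\eps\tau-\theta\Delta};\,H_\tau\ge a,\ \tau\in I]\ge c\,(|I|/m)^C.
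\]
\end{lemma}
\begin{proof}
Let $\varrho(t):=\e^{\eps t}\bP_z(\tau>t)$. By Lemma~\ref{lem:root}, $\e^{\eps t+\ii\omega(H_t+b)}$ is a martingale. We have $\sin(\omega(H_\tau+b))=\sin(\omega(b-\Delta))$, which is at most $\omega b$ unless $\Delta>\pi/\omega$. Optional stopping of the imaginary part and Lemma~\ref{lem:walk}~$(i)$ give
\[
\varrho(t)\ge\sin(\omega(b+1))-\omega b\,\bE_z[\e^{\eps(\tau\wedge t)}]-C\e^{-\pi/\omega},
\]
where $\bE_z[\e^{\eps(\tau\wedge t)}]=1+\eps\int_0^t\varrho\le1+C(1/L+t/m)$. For small $c_0$, it follows that $\omega/2\le\varrho\le C/L$ on $[L^2,2c_0m]$.

We may assume $I=(t_1,t_2]$. Integration by parts and optional stopping of the real part give, respectively,
\begin{align*}
\bE_z[\e^{\eps\tau};\tau\in I]&=\eps\int_I\varrho+\varrho(t_1)-\varrho(t_2)\ge c|I|/m-C/L,\\
\bE_z[\e^{\eps\tau}\cos(\omega(H_\tau+b));\tau\in I]&\le\varrho(t_1)+\varrho(t_2)\le C/L.
\end{align*}
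Subtract the second line from the first. On $\{H_\tau\le0\}$, we have $1-\cos(\omega(H_\tau+b))\le\omega(b+\Delta)$, so this event contributes at most $C/L$ by Lemma~\ref{lem:walk}~$(i)$. Hence $\bE_z[\e^{\eps\tau};H_\tau\ge a,\tau\in I]\ge c|I|/m$. By the same lemma, at least half of this lower bound remains after restricting to $\Delta\le\log(m/|I|)+C$, which proves the claim.
\end{proof}

\subsection{Proof of the inner bound}\label{sec:inner}
Tile $\R^d$ by cubes of side $\delta:=N^{-1/(2d)}$, and call those that meet $\{|\xi|\le L\}$ {\em cells}. For a vertex $x$ and a cell $\Lambda$, let $\lambda_x(\Lambda)$ be the sum of $\lambda_{xy}$ over all $y\ne x$ with $y-x\in\Lambda$. We call the point set {\em regular} if every ball of radius $1/4$ contains at least $cN$ vertices and
\begin{equation}\label{eq:regular}
\Big|\lambda_x(\Lambda)-\int_\Lambda K(\xi)\dd\xi\Big|\le\delta^dN^{-1/5}\qquad\text{for all }x\text{ and }\Lambda.
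\end{equation}
Given $x$, the variable $N\lambda_x(\Lambda)$ is a sum of independent $[0,1]$-valued variables with total mean $(1-1/n)N\int_\Lambda K\le\sqrt N$, and~\eqref{eq:regular} allows it a deviation of $N^{3/10}$. By Bernstein's inequality, which we also apply to the vertex counts in a fixed fine grid, the point set is regular w.o.p. We now fix a regular point set and consider the Richardson model on it. By~\eqref{K1}, any two vertices in a ball of radius $1/2$ meet at rate at least $c/N$.

Start the model from a vertex $x_0$ and fix a unit vector $u$. Let $F(t)\ge0$ be the largest value of $u\cdot(y-x_0)$ among the vertices $y$ infected at time $t$ with $|y-x_0|\le L^6$. For $1\le j\le j_*:=\lceil4\log_2L\rceil$, consider the consecutive time windows
\[
I_j:=\big[(2-\tfrac1j)c_0m,\ (2-\tfrac1{j+1})c_0m\big].
\]

\begin{proposition}[Keeping up with the front]\label{prop:attempt}
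There exists $C_2<\infty$ such that, for all $1\le j\le j_*$,
\[
\P\big(F(t)<v_nt-C_2j\text{ for all }t\in I_j\big)\le Cj^C2^{-j}.
\]
\end{proposition}
\begin{proof}
Choose coordinates with origin $x_0$ and first axis $u$. Let $\alpha:=1/(3(d+1))$ and $\ell:=L-2j/\alpha$. Until it reaches $2^j$, the number of infected vertices within distance $1/2$ of $x_0$ dominates a Yule process of some rate $c_1>0$. At time $t_j:=2j/c_1$, there are therefore at least $2^j$ of them, except with probability $2^j\e^{-2j}\le2^{-j}$. We select $2^j$ of these vertices and restart the clock.

{\bf Step 1: A marked branching random walk.} Each particle has a fixed position in $\R^d$ and a {\em mark}, which is a vertex or the symbol $\dagger$. Initially, each selected vertex carries one particle, marked by that vertex. A particle gives birth at displacement $\xi$ at rate $K(\xi)\dd\xi$. If its mark is a vertex $x$ and $\xi$ lies in a cell $\Lambda$, then each $y\neq x$ with $y-x\in\Lambda$ becomes the mark of the child with probability
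\[
\lambda_{xy}\Big/\max\Big\{\lambda_x(\Lambda),\int_\Lambda K\Big\}.
\]
In all other cases, the child is marked $\dagger$. Thus, a particle marked $x$ produces the mark $y$ at rate at most $\lambda_{xy}$. By~\eqref{eq:regular} and~\eqref{K2}, it produces the mark $\dagger$ at rate at most $N^{-1/6}$.

The {\em height} of a point $y\in\R^d$ at time $t$ is $a-3/2+y_1-vt$, so the initial heights lie in $[a-2,a-1]$. A particle is removed once its height is outside $(0,a)$. It {\em escapes} if it is born at height at least $a$. Positions and removals do not depend on the marks.

Call the initial particles {\em real}. A newborn particle is real if its parent is real and its mark is a vertex that is not the mark of a living real particle. Living real particles have distinct marks. By the bound on the rates, we can therefore couple the two processes so that the mark of every real particle is infected in the Richardson model.

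The expected number of particles of generation $k=\lceil L^4\rceil$ born by time $m$ is at most $2^j(M(0)m)^k/k!$, so w.o.p.\ there are none. On this event, up to time $m$, all vertex marks lie within distance $L^6$ of $x_0$ and within distance $k\sqrt d\,\delta\le1/2$ of their particles. Call a birth an {\em accident} if the parent has a vertex mark and the child receives either $\dagger$ or the mark of a living particle within distance one of it. On the same event, a particle without accidents on its ancestral line, including its own birth, is real. If it escapes at a time $t\in I:=I_j-t_j$, then, by~\eqref{eq:param},
\[
F(t_j+t)\ge vt\ge v_n(t_j+t)-C_2j.
\]
It remains to find such a particle.

{\bf Step 2: Many particles escape.} We use the standard spine decomposition, see e.g.~\cite{Lyo}; here, it is the Mecke formula for the births along an ancestral line. Under the spine measure $\bQ$, a distinguished particle of initial height $h$ moves like $X$. It leaves an ordinary particle behind at each jump, and also gives birth to ordinary particles at rate $K(\xi)\dd\xi$. Ordinary particles evolve independently as before, and marks follow the same rule as before. The expectation of a sum over the living descendants at time $t$ equals the $\bQ$-expectation of the corresponding term for the spine, multiplied by $\e^{\eps t+\theta(h-H_t)}\mathbf 1\{\tau>t\}$. For a sum over escaping descendants, the factor is $\e^{\eps\tau+\theta(h-H_\tau)}\mathbf 1\{H_\tau\ge a\}$.

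Fix an initial particle, of height $z$, and let $Y$ be the number of its descendants that escape during $I$. Lemmas~\ref{lem:walk}~$(i)$ and~\ref{lem:flux} give
\begin{equation}\label{eq:mean}
cj^{-C}\le\E Y\le C.
\end{equation}
By Lemma~\ref{lem:walk}~$(i)$, the expected number of escapes in the family of a particle at any height $h$, itself included, is at most $C\e^{-3\theta(a-h)/4}$. We sort pairs of escapes by the birth at which their ancestral lines separate, and integrate over the displacement of that birth using~\eqref{K2}. With Lemma~\ref{lem:walk}~$(ii)$, we obtain
\begin{equation}\label{eq:second}
\E[Y(Y-1)]\le C\int_0^m\e^{\eps s}\,\bE_z\big[\e^{\theta(a-H_s)}\e^{-3\theta(a-H_s)/2};\tau>s\big]\dd s\le C.
\end{equation}

{\bf Step 3: Few escapes involve an accident.} Let $Y'$ be the number of descendants of the same initial particle that escape by time $m$ and have an accident on their ancestral line. We show that
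\begin{equation}\label{eq:bad}
\E Y'\le C2^{-j}.
\end{equation}
Under $\bQ$, the other initial particles are ordinary. Let $\sigma$ be the time of the first accident of the spine. By the Markov property at $\sigma$ and Lemma~\ref{lem:walk}~$(i)$,
\[
\E Y'\le\bQ[\e^{\eps\tau};\sigma\le\tau\le m]\le C\,\bQ[\e^{\eps\sigma}\phi(H_\sigma);\sigma\le\tau\wedge m].
\]
A jump $\xi$ multiplies $\phi$ by at most $1+|\xi|$, so we weight the jump rates of the spine by this factor. The total weighted rate is at most $C$. By the Cauchy--Schwarz inequality, jumps from a vertex mark to $\dagger$ have weighted rate at most $CN^{-1/12}$. An accident with a given living particle at distance $R$ from the spine requires $|\xi|\le R+1$, and that the two marks are at distance at least $R-2$. By~\eqref{K2}, its weighted rate is at most $CN^{-1}\e^{-(\theta+1)R}$. Let $\cN_s$ be the sum of $\e^{-(\theta+1)R}$ over all living ordinary particles at time $s$. The compensation formula gives
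\begin{equation}\label{eq:comp}
\E Y'\le CL^4N^{-1/12}+C\int_0^m\e^{\eps s}\,\bQ\big[\phi(H_s)\min(1,\cN_s/N);\tau>s\big]\dd s.
\end{equation}

Condition on the trajectory of the spine and on the times $s_i$ and positions at which ordinary particles split from it. Include the other initial particles, with $s_i=0$, and let $h_i$ be the heights at these times. Only those with $h_i\in(0,a)$ matter. For $t=s-s_i>0$ and $\tau>s$, the conditional mean of the contribution of the $i$-th family to $\cN_s/N$ is at most
\begin{equation}\label{eq:family}
N^{-1}\e^{\theta(h_i-H_s)}\,\e^{\eps t}\bE_{h_i}[\e^{-|X_t-y|};\tau>t]\le C\e^{\ell-L}\e^{-\theta(a-h_i)/2}\e^{-\theta H_s/2}(m/t)^{1/(2\alpha)},
\end{equation}
where $y$ is the position of the spine at time $s$ relative to the root of the family. To see the inequality, note that $N^{-1}\e^{\theta a}\le C\e^{\ell-L}m^{(d+1)/2}$ by~\eqref{eq:scale}. For $t\ge L^2$, Lemma~\ref{lem:walk}~$(iii)$ turns the factor $m^{(d+1)/2}$ into $\phi(h_i)\phi(H_s)(m/t)^{(d-1)/2}$. For $t<L^2$, we bound the expectation by one and use $m\le(m/t)^3$.

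Fix $\beta:=\alpha\theta_*/8$. We use $\min(1,x)\le x^\alpha$, Jensen's inequality and the subadditivity of $x\mapsto x^\alpha$. By~\eqref{eq:family}, the conditional mean of $\min(1,\cN_s/N)$ is then at most
\[
C\e^{-2j}\e^{-2\beta H_s}\sum_{i\colon s_i<s}\e^{-2\beta(a-h_i)}\Big(\frac{m}{s-s_i}\Big)^{1/2}.
\]
By the Markov property at the times $s_i$, the integral in~\eqref{eq:comp} is thus at most
\begin{equation}\label{eq:split}
C\e^{-2j}\,\bQ\Big[\sum_{i\colon s_i<\tau\wedge m}\e^{\eps s_i}\e^{-2\beta(a-h_i)}G(H_{s_i})\Big],
\end{equation}
where
\[
G(h):=\int_0^m(m/t)^{1/2}\,\e^{\eps t}\,\bE_h[\e^{-\beta H_t};\tau>t]\dd t.
\]

We claim that $G(h)\le C\e^{\beta(a-h)}$. By Lemma~\ref{lem:walk}~$(ii)$, the times $t\ge L^{3/2}$ contribute at most
\[
C\phi(h)\int_{L^{3/2}}^m(m/t)^{1/2}(t^{-3/2}+m^{-1})\dd t\le C\phi(h).
\]
The times $t<L^{3/2}$ contribute at most $Cm$, which suffices if $h<a/2$. If $h\ge a/2$, a Chernoff bound gives $\bE_h[\e^{-\beta H_t};\tau>t]\le\e^{-\beta a/4}+\bP_h(H_t\le a/4)\le C\e^{-c\sqrt L}$ for these times, and the claim follows.

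The $2^j-1$ initial terms of the sum in~\eqref{eq:split} are therefore bounded. Later splits with displacement $\xi$ occur at rate $(1+\e^{\theta\xi_1})K(\xi)\dd\xi$, and both $h_i$ and $H_{s_i}$ are then within $|\xi|$ of $H_{s_i-}$. By~\eqref{K2} and Lemma~\ref{lem:walk}~$(ii)$, the expression~\eqref{eq:split} is at most
\[
C\e^{-2j}\Big(2^j+\int_0^m\e^{\eps s}\bE_z[\e^{-\beta(a-H_s)};\tau>s]\dd s\Big)\le C2^{-j}.
\]
As $2^j\le2L^4$, the first term in~\eqref{eq:comp} is smaller still. This proves~\eqref{eq:bad}.

{\bf Step 4: Conclusion.} The variables $Y$ of the $2^j$ initial particles are independent. By~\eqref{eq:mean}, \eqref{eq:second} and Chebyshev's inequality, their sum is at least $cj^{-C}2^j$, except with probability $Cj^C2^{-j}$. By~\eqref{eq:bad}, the sum of the variables $Y'$ has bounded mean, so it reaches this level with probability at most $Cj^C2^{-j}$. Outside these events, some particle escapes during $I$ without an accident.
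\end{proof}

\begin{proposition}[Inner bound]\label{prop:inner}
There exists $C_3<\infty$ such that the following holds, uniformly over regular point sets and vertices $x,y$ with $|y-x|\le(v_n-C_3/m)N$. W.o.p., the Richardson model started from $x$ infects $y$ by time $N$.
\end{proposition}
\begin{proof}
In the setting of Proposition~\ref{prop:attempt}, let $S$ be the first time $t$ such that $t\in I_j$ and $F(t)\ge v_nt-C_2j$ for some $j\le j_*$. Let $S:=m$ if there is no such time. This is a stopping time with values in $[c_0m,m]$. The loss $v_nS-F(S)$ is at most $C_2j$ if $I_j$ is the first successful window, and it is always at most $v_nm$. Hence,
\begin{equation}\label{eq:loss}
\E[v_nS-F(S)]\le C_2+C\sum_{j\le j_*}j^C2^{-j}+Cm\,j_*^C2^{-j_*}\le C.
\end{equation}

We iterate this step, always aiming at $y$. Let $x_0=x$. Given $x_i$, restart the model from $x_i$ alone, with $u$ pointing along $y-x_i$. Let $x_{i+1}$ be a vertex that attains $F(S)$. Write $R_i:=|y-x_i|$, let $T_i$ be the total time used in the first $i$ steps, and stop as soon as $R_i<L^{12}$. Before stopping, $\Xi:=x_{i+1}-x_i$ satisfies $|\Xi|\le L^6$, so that
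\[
R_{i+1}\le|R_iu-\Xi|\le R_i-u\cdot\Xi+|\Xi|^2/(2R_i)\le R_i-u\cdot\Xi+1.
\]
By~\eqref{eq:loss} and the strong Markov property, the stopped process $R_i+v_nT_i-Ci$ is a supermartingale with increments of size $O(L^6)$. Moreover, $i\le T_i/(c_0m)$. By the Azuma--Hoeffding inequality, w.o.p.,
\[
(v_n-C/m)T_i\le R_0+N^{2/3}
\]
for all $i\le N$ up to the stopping index. If $C_3$ is large, this gives $T_i\le(1-1/m)N$. Since $T_i\ge c_0mi$, the procedure then stops after fewer than $N$ steps, and by time $(1-1/m)N$.

It remains to cover a distance of at most $L^{12}$. Consider a ball of radius $1/2$ with $k$ vertices, where $cN\le k\le n$. If $i$ of them are infected, another one is infected at rate at least $ci(k-i)/N\ge c\min(i,k-i)$. The time to infect all of them from one is thus dominated by the sum of two maxima of $n$ independent exponential variables of rate $c$. W.o.p., it is at most $L^2$. By regularity, two such balls whose centers are at distance at most $1/2$ share a vertex. Chaining them, we reach $y$ w.o.p.\ within an additional time $CL^{14}\le N/m$.
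\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Lemma~\ref{lem:fpp} and Propositions~\ref{prop:outer} and~\ref{prop:inner}, both implications hold w.o.p.\ for any given pair of vertex labels, with the radii $(v_n\pm C/m)N$ in rescaled units. We take a union bound over all pairs and multiply distances by $r$.
\end{proof}

\subsection{Proofs of the threshold results}\label{sec:threshold}
In the original units, all distances are at most $\sqrt d/2$. A.a.s., every ball of radius $n^{-1/(2d)}$ contains a vertex, and therefore
\begin{equation}\label{eq:antipode}
\text{every vertex has another vertex at distance at least }\sqrt d/2-n^{-1/(2d)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
{\bf Part $(i)$:} For $R\ge1$, the kernel $K\mathbf 1_{[0,R]}$ satisfies~\eqref{K1} and~\eqref{K2}. Denote its quantities by $M^{(R)}$, $v_*^{(R)}$ and $\theta_*^{(R)}$. The speeds $v_*^{(R)}$ increase to a limit $\bar v\le v_*$, and we claim that $\bar v=v_*$. If $\bar v<\infty$, then all $\theta_*^{(R)}$ lie in the compact set $\{\theta>0\colon M^{(1)}(\theta)\le\bar v\theta\}$. Fatou's lemma along a convergent subsequence gives $v_*\le\bar v$.

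Let $c_2>\kappa_d+\eta$, and suppose first that $rn^{1/(d+1)}\in[\kappa_d+\eta,c_2]$. Choose $R$ with $(\kappa_d+\eta)^{d+1}v_*^{(R)}>\sqrt d/2$. By Theorem~\ref{thm:shape}, the subgraph given by the truncated kernel is a.a.s.\ temporally connected. For larger $r$, the graph $\cG(n,r)$ contains the graph with kernel $(\inf_{[0,1]}K)\mathbf 1_{[0,1]}$ and radius $c_2n^{-1/(d+1)}$. If $c_2$ is large, this graph is a.a.s.\ temporally connected, again by Theorem~\ref{thm:shape}.

{\bf Part $(ii)$:} We may assume $\eta<\kappa_d$. Choose $\theta>0$ and $\rho$ with $(\kappa_d-\eta)^{d+1}M(\theta)/\theta<\rho<\sqrt d/2$. There is a finite set of unit vectors $u$ such that, for large $n$, every vector of norm at least $\sqrt d/2-n^{-1/(2d)}$ has scalar product at least $\rho$ with one of them. Apply~\eqref{eq:first} with $\psi(\xi)=\theta u\cdot\xi$ and $s=\theta\rho/r$. Since $N\le(\kappa_d-\eta)^{d+1}/r$, the resulting bound is at most $n\e^{-c/r}$. By Lemma~\ref{lem:fpp} and a union bound, a.a.s.\ no vertex reaches a vertex at distance $\sqrt d/2-n^{-1/(2d)}$ or more. The claim follows from~\eqref{eq:antipode}.
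\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
For $r/r_c\in[1/2,2]$, Part~$(i)$ follows from Theorem~\ref{thm:shape} and~\eqref{eq:antipode}, as $nr^{d+1}v_n=(r/r_c)^{d+1}\sqrt d/2$. For the remaining values of $r$, it follows from Theorem~\ref{thm:sharp}. Part~$(ii)$ follows from Theorem~\ref{thm:shape}, since $v_n\to v_*$ and the distance between two independent uniform points has no atoms.
\end{proof}

\begin{thebibliography}{99}\footnotesize
\bibitem{BG} J.~B\'erard and J.-B.~Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. {\em Comm. Math. Phys.} 298 (2010).
\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. {\em Ann. Probab.} 41 (2013).
\bibitem{Big} J.~D.~Biggins. The asymptotic shape of the branching random walk. {\em Adv. Appl. Probab.} 10 (1978).
\bibitem{BDKLM} A.~Brandenberger, S.~Donderwinkel, C.~Kerriou, G.~Lugosi and R.~Mitchell. Temporal connectivity of random geometric graphs. arXiv:2502.15274.
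\bibitem{BKL} N.~Broutin, N.~Kam\v{c}ev and G.~Lugosi. Increasing paths in random temporal graphs. arXiv:2306.11401.
\bibitem{BD} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. {\em Phys. Rev. E} 56 (1997).
\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. A phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. {\em Phys. Rev. E} 73 (2006).
\bibitem{BC} S.~Burova and F.~Calvillo. Temporal inhomogeneous random graphs. arXiv:2611.32717.
\bibitem{CRRZ} A.~Casteigts, M.~Raskin, M.~Renken and V.~Zamaraev. Sharp thresholds in random simple temporal graphs. arXiv:2011.03738.
\bibitem{JLV} B.~Jahnel, L.~L\"uchtrath and A.~D.~Vu. First contact percolation. arXiv:2412.14987.
\bibitem{Koz} M.~V.~Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. {\em Theory Probab. Appl.} 21 (1976).
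\bibitem{Lac} H.~Lacoin. New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$. {\em Comm. Math. Phys.} 294 (2010).
\bibitem{Lyo} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In: {\em Classical and Modern Branching Processes}. Springer, 1997.
\bibitem{Mai} P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. {\em Probab. Theory Related Fields} 166 (2016).
\bibitem{Mar} A.~Martinsson. Accessibility percolation and first-passage site percolation on the unoriented binary hypercube. Preprint, 2015.
\bibitem{Mol} D.~Mollison. Spatial contact models for ecological and epidemic spread. {\em J. Roy. Statist. Soc. Ser. B} 39 (1977).
\bibitem{MMQ} C.~Mueller, L.~Mytnik and J.~Quastel. Effect of noise on front propagation in reaction-diffusion equations of KPP type. {\em Invent. Math.} 184 (2011).
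\end{thebibliography}
\end{document}
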